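\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,bm}
\usepackage[margin=3cm,letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{question}{Question}
\newtheorem*{answer}{Answer}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{Universal fields for solving difference equations in sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
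Pogudin, Scanlon, and Wibmer proved that the strong Nullstellensatz for difference equations in sequences indexed by a monoid $M$ holds over an algebraically closed field $k$ if $|k|>|M|$, and that it fails over $\overline{\QQ}$. For finite systems, we replace the cardinality assumption by necessary and sufficient conditions. The action on $k$ need not be trivial.
\begin{itemize}
\item Over an ordinary difference field of any characteristic, the strong Nullstellensatz holds if and only if the transcendence degree is infinite.
\item For several commuting operators, it fails if and only if $k$ has no transformally transcendental element and is algebraic over a finitely generated difference subfield.
\item We also obtain exact conditions for trivial actions of all finitely generated monoids, and for arbitrary actions of large classes of groups. For groups, the answer depends on amenability and on the number of ends.
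\end{itemize}

\noindent\emph{Mathematics Subject Classification Codes:} 12H10, 39A14, 20F69, 37B10.

\noindent\emph{Key words and phrases:} difference Nullstellensatz, solutions in sequences, countable fields, transcendence degree, amenable groups.
\end{abstract}

\section{Introduction}

A field $k$ with an endomorphism $\sigma$ embeds into the ring of sequences $k^{\NN}$ by $\lambda\mapsto(\lambda,\sigma(\lambda),\sigma^2(\lambda),\ldots)$, and this embedding turns $\sigma$ into the shift. Difference equations over $k$ can therefore be solved in sequences. The same is true for several operators, commuting or not, if one uses sequences indexed by the monoid $M$ that acts on $k$.

By analogy with Hilbert's Nullstellensatz, one expects that a difference polynomial vanishing on all solutions of a system lies in the radical of the difference ideal generated by the system. We call $k$ \emph{universal} if this is true for every finite system. For algebraically closed $k$, the following is known.
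\begin{itemize}
\item Ovchinnikov, Pogudin, and Scanlon \cite[Theorem~7.1]{OPS} proved the weak Nullstellensatz for one automorphism, with no restriction on the cardinality of $k$.
\item Pogudin, Scanlon, and Wibmer \cite[Theorems~3.1 and~4.1]{PSW} proved the strong Nullstellensatz for every monoid $M$ under the assumption $|k|>|M|$, using a theorem of Lang \cite{Lang}. They also showed that $\overline{\QQ}$ is not universal for $M=\NN$ \cite[Theorem~3.2]{PSW}.
\end{itemize}
To our knowledge, these are the strongest results available. When $M$ is infinite, they do not decide universality for any countable field other than $\overline{\QQ}$. We address the following questions.

\begin{question}[one operator]
Which algebraically closed ordinary difference fields are universal?
\end{question}
\begin{answer}
Those of infinite transcendence degree (Theorem~\ref{thm:main}).
\end{answer}

\noindent
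If $\sigma$ is the identity, sufficiency is routine: the coefficients of a system leave infinitely many independent elements of $k$ unused. In general this argument is not available. For $k=\overline{\QQ(t_0,t_1,\ldots)}$ with $\sigma(t_i)=t_{i+1}$, the field is algebraic over the transforms of a single coefficient.

\begin{question}[commuting operators]
Is infinite transcendence degree still the right condition for $M=\NN^d$ and $M=\ZZ^d$?
\end{question}
\begin{answer}
No. The exact condition is given in Theorem~\ref{thm:main}.
\end{answer}

\begin{question}[other monoids]
What happens if the operators do not commute?
\end{question}
\begin{answer}
For trivial actions of infinite finitely generated monoids, the condition is again infinite transcendence degree (Theorem~\ref{thm:monoids}). For nontrivial actions, the geometry of the Cayley graph matters (Theorem~\ref{thm:groups} and Corollary~\ref{cor:free}).
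\end{answer}

\begin{question}[infinite systems]
Can the assumption $|k|>|M|$ be weakened if infinite systems are allowed?
\end{question}
\begin{answer}
No, not for any monoid or any action (Proposition~\ref{prop:card}).
\end{answer}

The positive results rest on one observation. The equations outside a finite region involve only those values inside it that lie near its boundary. If the region carries more transcendence than its boundary can transmit, then a solution can be specialized to $k$ inside the region while the equations outside remain solvable (Proposition~\ref{prop:boundary}).

For the negative results, we start from the idea of \cite{PSW}: an inequation starts a computation that evaluates all integer polynomials at an unknown number. Our computation must also consult infinitely many transforms of the coefficients, each infinitely often, so it has to move through the monoid and carry them along. Disjoint paths in non-amenable groups, and the verification of effectively closed conditions by local rules, are used in symbolic dynamics by Barbieri, Sablik, and Salo \cite{BSS}. A ray in the Cayley graph is used by Yang \cite{Yang} for a related closed image problem. Our packing arguments in amenable groups follow the usual proof of the Garden of Eden theorem \cite{CSC}, and elimination by leading transforms is classical \cite{Levin}.

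\section{Preliminaries}

Throughout, $\NN=\{0,1,\ldots\}$, and $\FF$ is the prime field of $k$. We write $\trdeg k$ for $\trdeg(k/\FF)$.

\subsection{Fields with a monoid action and equations}

Let $M$ be a monoid with identity $1$. An \emph{$M$-field} is a field $k$ with endomorphisms $\sigma^m$, $m\in M$, such that $\sigma^1=\mathrm{id}$ and $\sigma^{mm'}=\sigma^m\sigma^{m'}$. For $\bm X=(X_1,\ldots,X_n)$, the action extends to the polynomial ring $k\{\bm X\}=k[\sigma^m(\bm X)\mid m\in M]$. For $F\subseteq k\{\bm X\}$, let $[F]$ be the ideal generated by all $\sigma^m(F)$.

\begin{definition}[Solutions]
Let $K$ be a field extension of $k$, and let $x=(x_\ell)_{\ell\in M}$ with $x_\ell\in K^n$. For $f\in k\{\bm X\}$, we denote by $f(x)_m$ the value of $\sigma^m(f)$ under the substitution $\sigma^\ell(\bm X)\mapsto x_\ell$. We call $x$ a \emph{solution of $F$ over $K$} if $f(x)_m=0$ for all $f\in F$ and $m\in M$. As in \cite{PSW}, $\mathcal V(F)$ is the set of solutions over $k$, and $\mathcal I(\mathcal V(F))$ consists of those $f$ with $f(x)_m=0$ for all $x\in\mathcal V(F)$ and $m\in M$.
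\end{definition}

Solutions over $K$ are the $K$-points of $k\{\bm X\}/[F]$. Hence $f\notin\sqrt{[F]}$ if and only if $f(x)_1\neq0$ for some solution $x$ over some extension of $k$. We always have $\sqrt{[F]}\subseteq\mathcal I(\mathcal V(F))$.

For a finite tuple $a$ from $k$ and $E\subseteq M$, put $\FF(a_E)=\FF(\sigma^m(a)\mid m\in E)$.

\begin{definition}
An $M$-field $k$ is
\begin{itemize}
\item \emph{universal} if $\mathcal I(\mathcal V(F))=\sqrt{[F]}$ for every $n$ and every finite $F\subseteq k\{\bm X\}$;
\item \emph{almost finitely generated} if it is algebraic over $\FF(a_M)$ for some finite tuple $a$;
\item \emph{generated at infinity} if there is a finite tuple $a$ such that $k$ is algebraic over $\FF(a_{M\setminus A})$ for every finite $A\subseteq M$.
\end{itemize}
An element $b\in k$ is \emph{$M$-transcendental} if the family $(\sigma^m(b))_{m\in M}$ is algebraically independent over $\FF$.
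\end{definition}

A \emph{rule} is a Boolean combination of equations $f=0$ with $f\in k\{\bm X\}$. A sequence $x$ \emph{obeys} it if, for each $m\in M$, it becomes true when every $f$ is replaced by $f(x)_m$.

\begin{lemma}\label{lem:rules}
Consider finitely many rules, and let $U$ be one of their unknowns. Suppose that $U$ is identically zero in every sequence over $k$ obeying the rules, but that $U_1\ne0$ in some sequence over an extension of $k$ obeying them. Then $k$ is not universal.
\end{lemma}
\begin{proof}
Write the conjunction of the rules as $\bigvee_j(p_{j1}=p_{j2}=\cdots=0\wedge q_j\neq0)$. With new unknowns $T_j$, let $F$ consist of all $T_jp_{ji}$ and of $\sum_jT_jq_j-1$. Over any field, a sequence obeys the rules if and only if it extends to a solution of $F$. Thus $U\in\mathcal I(\mathcal V(F))\setminus\sqrt{[F]}$.
\end{proof}

\subsection{Groups}

Let $G$ be an infinite group with a finite generating set $S=S^{-1}\ni1$. The Cayley graph joins $g$ to $gs$ for $s\in S$. We write $B_R=S^R$ for the ball of radius $R$, and put
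\[
\partial V=\{(g,s)\in V\times S\mid gs\notin V\}
\]
for finite $V\subseteq G$. The group is \emph{one-ended} if the complement of every finite set has exactly one infinite component. It is \emph{left-orderable} if it has a total order invariant under left multiplication. We use the following standard results.

\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item\label{G:folner} If $G$ is amenable, it has a \emph{F\o lner sequence}: finite nonempty sets $V_i$ with $|V_iT\setminus V_i|=o(|V_i|)$ for every finite $T$. Otherwise there is a constant $C$ with $|V|\le C|\partial V|$ for all finite $V$; see \cite{CSC}.
\item\label{G:ends} If $G$ is amenable, it is one-ended or virtually cyclic \cite{Stallings}.
\item\label{G:iso} If $G$ is not virtually cyclic, there is a rational $\varepsilon>0$ with $|\partial V|\ge\varepsilon|V|^{1/2}$ for all finite $V$. Indeed, $|B_R|$ grows at least quadratically \cite{WD}, and the isoperimetric inequality of \cite{CS} applies.
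\item\label{G:AS} A finite group of automorphisms of an algebraically closed field has order at most two (Artin--Schreier).
\item\label{G:KLM} If $G$ is elementary amenable and its finite subgroups have bounded order, then every crossed product $k*G$ over a field $k$ has a right Artinian right quotient ring \cite[\S4]{KLM}.
\end{enumerate}

Let $T$ be finite and nonempty. If $V$ is a sufficiently late member of a F\o lner sequence, then $gT\subseteq V$ for at least half of the $g\in V$. Taking a maximal disjoint family of such translates shows that
\begin{equation}\label{eq:pack}
V\text{ contains at least }|V|/(2|T|^2)\text{ disjoint translates }gT.
\end{equation}

\section{Main results}

In this section $k$ is algebraically closed. Its characteristic is arbitrary unless stated otherwise.

\subsection{Ordinary and partial difference fields}

\begin{theorem}[Strong Nullstellensatz]\label{thm:main}
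Let $M$ be $\NN^d$ or $\ZZ^d$ with $d\ge1$, and let $k$ be an $M$-field. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $k$ is universal;
\item $k$ contains an $M$-transcendental element or is not almost finitely generated.
\end{enumerate}
For $d=1$, these conditions hold if and only if $\trdeg k$ is infinite.
\end{theorem}

\begin{example}
Let $k=\overline{\QQ(t_0,t_1,\ldots)}$ with $\sigma(t_i)=t_{i+1}$. Then $k$ is a universal $\NN$-field. If we add the identity as a second operator, we obtain an $\NN^2$-field that is not universal.
\end{example}

\subsection{Other monoids}

\begin{theorem}\label{thm:monoids}
Let $M$ be an infinite finitely generated monoid, and let $k$ be an $M$-field.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is not almost finitely generated, then it is universal.
\item If $\trdeg k$ is finite, then $k$ is not universal.
\item If $M$ is free and none of its free generators acts surjectively, then $k$ is universal.
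\end{enumerate}
In particular, if the action is trivial, then $k$ is universal if and only if $\trdeg k$ is infinite.
\end{theorem}

By part (a), only almost finitely generated fields need further study.

\begin{theorem}\label{thm:groups}
Let $G$ be an infinite finitely generated group with solvable word problem, and let $k$ be an almost finitely generated $G$-field.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $G$ is one-ended. If $G$ is non-amenable, or if the action has infinite kernel, then $k$ is not universal.
\item Suppose that $G$ is amenable. If $k$ is not generated at infinity, then it is universal. The converse holds if $G$ is left-orderable, and also if $G$ is elementary amenable and $\operatorname{char}k=0$.
\item Suppose that $G$ is amenable and left-orderable. Then $k$ is generated at infinity if and only if it has no $G$-transcendental element.
\end{enumerate}
\end{theorem}

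Part (b) covers, in characteristic zero, every finitely generated infinite solvable group with solvable word problem. By \ref{G:AS}, the kernel in (a) is automatically infinite if $G$ has finite subgroups of unbounded order.

\begin{corollary}\label{cor:free}
Let $G$ be as in Theorem~\ref{thm:groups}, and let $k$ be algebraic over $\FF(b_G)$ for a $G$-transcendental element $b$. Then $k$ is universal if and only if $G$ is amenable or has more than one end.
\end{corollary}

Such fields exist for every left-orderable $G$. One takes the algebraic closure of $\FF(b_G)$ in the Hahn series field over $\overline\FF$ whose value group is $\bigoplus_G\QQ$, ordered lexicographically. They are universal for $\ZZ^2$ and for the free group $F_2$, but not for $F_2\times\ZZ$.

\begin{remark}[Remaining cases]
We do not obtain a criterion for all pairs $(M,k)$. The cases left open include general actions of groups with infinitely many ends, free monoids of rank at least two with a surjective generator, and the converse in Theorem~\ref{thm:groups}(b) for other amenable groups.
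\end{remark}

\subsection{The role of cardinality}

\begin{proposition}\label{prop:card}
Let $M$ be any infinite monoid, and let $k$ be an $M$-field.
\begin{enumerate}[label=(\alph*)]
\item The equality $\mathcal I(\mathcal V(F))=\sqrt{[F]}$ holds for all sets $F$, finite or infinite, if and only if $|k|>|M|$.
\item If the action is trivial and $\trdeg k\ge|M|$, then $k$ is universal. For every infinite cardinal, there is a monoid of that cardinality for which this condition is also necessary.
\end{enumerate}
\end{proposition}

\section{Proofs}

Throughout this section $k$ is algebraically closed, and $a=(a_1,\ldots,a_l)$ denotes a nonempty finite tuple.

\subsection{A sufficient condition}

We begin with a specialization lemma of Bertini type.

\begin{lemma}\label{lem:spec}
Let $R$ be a finitely generated $k$-algebra that is a domain. For $j=1,\ldots,r$, let $K_j$ be a subfield of $k$, and let $z_j$ be a finite tuple from $R$ of length at most $\trdeg(k/K_j)$. Then there is a $k$-algebra homomorphism $R\to k$ that is injective on each $K_j[z_j]$.
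\end{lemma}
\begin{proof}
We may replace each $K_j$ by its algebraic closure in $k$. We use induction on $\dim R$. If $\dim R=0$, then $R=k$. Otherwise it suffices to find a prime $\mathfrak p$ of height one with $\mathfrak p\cap K_j[z_j]=0$ for all $j$, and to pass to $R/\mathfrak p$.

The transcendence degree of $R$ over $K_j$ is $\trdeg(k/K_j)+\dim R$, which exceeds the length of $z_j$. So the elements of $R$ algebraic over $K_j(z_j)$ form a proper $\overline\FF$-subspace of $R$. The subspace $k$ is proper as well. Since $\overline\FF$ is infinite, there is an element $v\in R$ outside these $r+1$ subspaces.

Fix $j$, and let $z\subseteq z_j$ be a transcendence basis of $K_j(z_j)$ over $K_j$. Then $P=K_j[z,v]$ is a polynomial ring. Write $R=k[w]$ for a finite tuple $w$ containing $z$ and $v$. The ideal of relations of $w$ is generated over $K_j(\tau)$ for some finite tuple $\tau$ from $k$. Thus $R$ is obtained from $K_j[\tau,w]$ by a localization and an extension of scalars, and so it is flat over $K_j[\tau,w]$. By generic flatness \cite[Theorem~24.1]{Mat} for $P\subseteq K_j[\tau,w]$, there is a nonzero $q\in P$ such that $R[1/q]$ is flat over $P[1/q]$.

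Only finitely many primes of height one contain $q$, and each of them contains $v-\mu$ for at most one $\mu\in\overline\FF$. For any other $\mu$, let $\mathfrak p$ be a minimal prime over $(v-\mu)R$. It has height one and does not contain $q$. By going-down, $\mathfrak p\cap P$ has height at most one, so it equals $(v-\mu)P$. Hence $\mathfrak p\cap K_j[z]=0$. Since $K_j[z_j]$ is a domain algebraic over $K_j[z]$, we get $\mathfrak p\cap K_j[z_j]=0$.

Finally, $v\notin k$ defines a dominant map $\operatorname{Spec}R\to\mathbb A^1_k$, so $v-\mu$ is a nonunit for all but finitely many $\mu$. We can therefore choose one $\mu$, and one minimal prime over $v-\mu$, that work for all $j$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Let $M$ be a countable monoid, let $S\ni1$ be a finite subset of $M$, and let $F\subseteq\FF(a)[\sigma^s(\bm X)\mid s\in S]$ be a system in $n$ unknowns. Suppose that every finite subset of $M$ lies in a finite set $A$ for which there is a partition $M\setminus A=E_1\sqcup\cdots\sqcup E_r$ with
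\[
E_iS\cap E_jS\subseteq AS\quad(i\ne j),\qquad
\trdeg\bigl(k/\FF(a_{E_j})\bigr)\ge n\,|AS\cap E_jS|\quad(1\le j\le r).
\]
Then $\mathcal I(\mathcal V(F))=\sqrt{[F]}$.
\end{proposition}
\begin{proof}
Let $f\notin\sqrt{[F]}$, and let $\Omega$ be an algebraically closed extension of $k$ of infinite transcendence degree. Since $M$ is countable, $F$ has a solution $x$ over $\Omega$ with $f(x)_1\ne0$.

Let $B\subseteq M$ be a finite set containing every $m$ such that $\sigma^m(\bm X)$ occurs in $f$, and choose $A\supseteq B$ as in the hypothesis. Put $K_j=\FF(a_{E_j})$, and let $z_j$ list the coordinates of the $x_m$ with $m\in AS\cap E_jS$. Lemma~\ref{lem:spec} gives a $k$-algebra homomorphism
\[
\phi\colon k[x_m\mid m\in AS]\bigl[1/f(x)_1\bigr]\to k
\]
that is injective on each $K_j[z_j]$. Its restriction to $K_j[z_j]$ extends to a $K_j$-embedding
\[
\psi_j\colon K_j(x_m\mid m\in E_jS)\to\Omega.
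\]
Put $x'_m=\phi(x_m)$ for $m\in AS$, and $x'_m=\psi_j(x_m)$ for $m\in E_jS$. These sets cover $M$, and the definitions agree on their overlaps.

The equations $\sigma^m(F)$ with $m\in A$ are preserved by $\phi$. Those with $m\in E_j$ have coefficients in $K_j$ and are preserved by $\psi_j$. So $x'$ is a solution with $f(x')_1\neq0$. Its entries on $B$ lie in $k$, and those entries of $x$ on $B$ that already lay in $k$ are unchanged.

Repeat this step along an increasing sequence of sets $B$ exhausting $M$. Each entry eventually becomes constant, with value in $k$. The limit is a solution over $k$ on which $f$ does not vanish.
\end{proof}

\begin{remark}
For $M=\NN$, take $S=\{0,\ldots,h\}$ and let $A$ be an initial segment. We find that the strong Nullstellensatz holds for a system of order $h$ in $n$ unknowns over a difference subfield $k_0$ as soon as $\trdeg(k/k_0)\ge nh$.
\end{remark}

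\subsection{Rules that execute programs}

Let $K$ be an extension of $k$, and let $c\in K$. Consider three registers $(u,v,v')$, initially equal to $(1,0,0)$. Given an input $b\in K^l$, we allow the following \emph{operations}:
\[
u\leftarrow-u,\qquad u\leftarrow cu,\qquad u\leftarrow b_iu\ \ (1\le i\le l),\qquad
(u,v)\leftarrow(1,v+u),\qquad(u,v')\leftarrow(1,v'+u).
\]
One further operation, the \emph{test}, fails if $v=v'\ne0$, and otherwise resets the registers to $(1,0,0)$.

\begin{lemma}\label{lem:calc}
There is a computable sequence $(o_t,\iota_t)_{t\in\NN}$ of operations $o_t$ and indices $\iota_t\in\NN$ with the following property. Let $c\in K^\times$ and $b^{(0)},b^{(1)},\ldots\in K^l$, and perform $o_0,o_1,\ldots$ in order, giving $o_t$ the input $b^{(\iota_t)}$. Then no test fails if and only if $c$ is transcendental over $\FF(b^{(0)},b^{(1)},\ldots)$.
\end{lemma}
\begin{proof}
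Write $b$ for the family of all inputs. Enumerate all pairs $P(c,b)$, $Q(b)$ of polynomial expressions with integer coefficients. For each pair, add monomials with coefficients $\pm1$ one at a time until $v=cP(c,b)$ and $v'=Q(b)$, and then test.

If $c$ is transcendental over $\FF(b)$, then $v=v'$ forces $v'=0$. If $c\ne0$ is algebraic, its minimal polynomial has a nonzero constant term, and clearing denominators gives a pair with $v=v'\neq0$.
\end{proof}

Fix a finite set $S\ni1$ in $M$, a tuple $a\in k^l$, and an integer $L\ge1$. A \emph{cell} is an element of $M\times\{1,\ldots,L\}$, and a \emph{memory} is a map $y$ from cells to $K^l$. An \emph{instruction} consists of a \emph{step} $s\in S$ and an \emph{action}. At a position $p\in M$, the possible actions have the following meanings:
\begin{itemize}
\item $\mathrm{idle}$ requires nothing;
\item $\mathrm{load}(j)$ requires $y(p,j)=\sigma^p(a)$;
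\item $\mathrm{link}(j,j')$ requires $y(p,j)=y(ps,j')$;
\item $\mathrm{apply}(o,j)$ performs the operation $o$ with input $y(p,j)$ and requires that it does not fail.
\end{itemize}
Let $\Sigma$ be the finite set of instructions. A \emph{program} $w\in\Sigma^\NN$ with steps $s_0,s_1,\ldots$ has the \emph{walk} $p_t=s_0\cdots s_{t-1}$, where $p_0=1$. It is \emph{$N$-bounded} if its walk takes each value at most $N$ times. It \emph{runs on $(m,y,c)$} if all requirements are met when, for each $t$, the $t$-th instruction is executed at the position $mp_t$.

A set of programs is \emph{effectively closed} if it consists of those programs that have no prefix in some recursively enumerable set of forbidden words.

\begin{lemma}\label{lem:sim}
Let $W$ be an effectively closed set of programs, and let $N\ge1$. There are finitely many rules, whose unknowns include $U$ and a tuple $\bm Y$ holding a memory, such that the following holds over every extension $K$ of $k$.
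\begin{enumerate}[label=(\alph*)]
\item If a sequence with memory $y$ obeys the rules and $U_m\ne0$, then some $w\in W$ runs on $(m,y,c)$ for some $c\in K^\times$.
\item If an $N$-bounded program in $W$ runs on $(1,y,c)$ with $c$ transcendental over $\FF$, then the rules are obeyed by a sequence with memory $y$ in which $U$ is the indicator function of $\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the instructions $1,\ldots,B-1$. Code the first $t$ instructions of a program $w$ by the integer $h_t$, where $h_0=0$ and $h_{t+1}=Bh_t+w_t$.

Machines with finitely many counters, using increments, decrements, and zero tests, compute all recursive functions \cite{Minsky}. Choose such a machine that halts on every input $h$. It should reject $h$ exactly when $h$ codes a word with a prefix that appears within the first $h$ steps of the enumeration of forbidden words.

Run this machine alongside $w$, one step per instruction. Start it on $h_0$, and restart it on the current value $h_t$ whenever it accepts. If $w\in W$, it never rejects. If $w\notin W$, it rejects $h_t$ for all large $t$, so it eventually reaches its rejecting state.

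We record the situation at time $t$ by a \emph{state}. This is a tuple of field elements consisting of:
\begin{itemize}
\item $c$, a clock $z=c^{t+1}$, and the history $H=c^{h_t}$;
\item the element $c^e$ for each counter, where $e$ is its value;
\item the registers $u,v,v'$;
\item binary codes for the control state of the machine and for the instruction $w_t$.
\end{itemize}
Let $\mathrm{Init}$ say that a state has $c\ne0$, the correct values for $t=0$, and the code of some instruction. Let $\mathrm{Next}$ be the following condition on two consecutive states.
\begin{itemize}
\item The entry $c$ is unchanged and $z\ne1$. The new clock is $cz$, and the new history is $H^Bc^{w_t}$.
\item The machine is not in its rejecting state, and it makes one step or restarts. Increments and decrements are multiplication and division by $c$, a zero test is a comparison with $1$, and a restart copies $H$ to the input counter.
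\item The requirement of $w_t$ is met, the registers are updated accordingly, and the new state carries the code of some instruction.
\end{itemize}
Both conditions are Boolean combinations of polynomial equations with integer coefficients. Besides the states, $\mathrm{Next}$ involves only $\sigma^p(a)$ and the memory at $p$ and $ps$, where $p$ is the current position and $s$ is the step.

Consider an infinite chain of states satisfying these conditions, starting at the position $m$. The clock shows that $c$ is not a root of unity, so the counters are simulated correctly. Hence the instructions of the chain form a program in $W$ that runs on $(m,y,c)$. Conversely, every such run in which $c$ is nonzero and not a root of unity gives a chain.

Now introduce unknowns for $N$ \emph{slots}, each consisting of a state and a flag. A slot is \emph{occupied} if its flag is nonzero. We impose two rules at each $p\in M$:
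\begin{enumerate}
\item If $U_p\ne0$, then some occupied slot at $p$ satisfies $\mathrm{Init}$.
\item For each occupied slot at $p$ whose instruction has step $s$, some occupied slot at $ps$ is related to it by $\mathrm{Next}$.
\end{enumerate}
Following these rules from $m$ produces an infinite chain, which proves (a). For (b), place the states of the given run with $p_t=p$ in distinct slots at $p$, and leave all other slots unoccupied.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monoids}}

\paragraph{Part (a).} Here $\trdeg(k/\FF(a_M))$ is infinite for every $a$, since otherwise we could append a transcendence basis to $a$. Proposition~\ref{prop:boundary} applies with $r=1$.

\paragraph{Part (b).} Choose $a$ such that $k$ is algebraic over $\FF(a)$. Let $S\ni1$ generate $M$, and let $L=N=1$. Let $W$ consist of all programs whose $t$-th action is $\mathrm{apply}(o_t,1)$ for every $t$, the steps being arbitrary. To the rules of Lemma~\ref{lem:sim} add
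\[
\sigma^s(\bm Y)=\bm Y\quad(s\in S),\qquad\qquad U\ne0\Rightarrow\bm Y=a.
\]
Suppose that a sequence over $k$ obeys the rules and $U_m\ne0$. Then the memory equals $\sigma^m(a)$ throughout $mM$. By Lemmas~\ref{lem:sim}(a) and~\ref{lem:calc}, some $c\in k$ is transcendental over $\sigma^m(\FF(a))$. This is impossible, since that field has the same finite transcendence degree as $k$.

On the other hand, K\"onig's lemma gives a walk in $M$ without repetitions, so $W$ contains a $1$-bounded program. If $c$ is transcendental over $k$ and $y$ is constantly equal to $a$, this program runs on $(1,y,c)$. Lemmas~\ref{lem:sim}(b) and~\ref{lem:rules} complete the proof.

\paragraph{Part (c).} Given $F$, choose $a$ and $S$ as in Proposition~\ref{prop:boundary}, with $S$ the set of words of length at most some $h$. Let $A$ be the set of words of length less than $R$. Partition its complement into the sets $E_w=wM$ with $|w|=R$. The sets $E_wS=wM$ are disjoint, and $|AS\cap wM|\le|S|$.

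The prefixes of $w$ give a strictly decreasing chain of algebraically closed fields from $k$ to $\sigma^w(k)$, and $\sigma^w(k)$ contains $\FF(a_{E_w})$. Hence $\trdeg(k/\FF(a_{E_w}))\ge R$, and the proposition applies for large $R$. \qed

\subsection{Proof of Theorem~\ref{thm:groups}}

In this subsection $G$ is an infinite finitely generated group, and $S=S^{-1}\ni1$ is a finite generating set that we enlarge when necessary. For a tuple $a$ in any $G$-field and a finite set $A\subseteq G$, put
\[
h_a(A)=\trdeg\bigl(\FF(a_G)/\FF(a_{G\setminus A})\bigr).
\]
We call $a$ \emph{local} if, for some $S$, the field $\FF(a_A)$ is algebraic over $\FF(a_{AS\setminus A})$ for every finite $A$. A local tuple has $h_a=0$. We first study $h_a$ and then construct the counterexamples.

\begin{lemma}\label{lem:linear}
If $G$ is amenable and $h_a(A)>0$ for some $A$, then $h_a(V)\ge|V|/(2|A|^2)$ for all sufficiently late members $V$ of any F\o lner sequence.
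\end{lemma}
\begin{proof}
The function $h_a$ is monotone and invariant under left translations. For disjoint $A_1$ and $A_2$,
\[
h_a(A_1\cup A_2)=h_a(A_1)+\trdeg\bigl(\FF(a_{G\setminus A_1})/\FF(a_{G\setminus(A_1\cup A_2)})\bigr)\ge h_a(A_1)+h_a(A_2).
\]
Now apply \eqref{eq:pack} with $T=A$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $G$ be left-orderable.
\begin{enumerate}[label=(\alph*)]
\item If no coordinate of $a$ is $G$-transcendental, then $a$ is local.
\item If some coordinate is $G$-transcendental and $G$ is amenable, then $h_a\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
After renumbering, let $b=(a_1,\ldots,a_\beta)$ be a maximal subtuple all of whose transforms are algebraically independent. For $i>\beta$, the family $(\sigma^g(a_i))_{g\in G}$ is dependent over $\FF(b_G)$. Take a minimal dependent subfamily and translate it so that its largest index is $1$. After enlarging $S$, we see that $a_i$ is algebraic over the field generated by $\FF(b_S)$ and the $\sigma^e(a_i)$ with $e\in S$ and $e<1$.

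Apply $\sigma^g$ to this relation, and use induction along the order of a finite set $V$. We obtain that
\begin{equation}\label{eq:order}
\FF(a_V)\text{ is algebraic over }\FF(b_V)\cdot\FF(a_{VS\setminus V}).
\end{equation}
For $\beta=0$, this is (a).

For (b), we have $\beta\ge1$. By amenability, choose a finite $A$ with $|A|>l|A'|$, where $A'=A\cap(G\setminus A)S$. Suppose that $h_a(A)=0$. Then $\FF(a_A)$ is algebraic over $\FF(a_{T\setminus A})$ for some finite $T\supseteq A$.

Let $V$ be a late member of a F\o lner sequence. By \eqref{eq:pack}, it contains disjoint translates $g_1T,\ldots,g_JT$ with $J\ge|V|/(2|T|^2)$. Put $V'=V\setminus\bigcup_jg_jA$. Then $\FF(a_V)$ is algebraic over $\FF(a_{V'})$, and
\[
V'S\setminus V'\subseteq(VS\setminus V)\cup\textstyle\bigcup_jg_jA'.
\]
Applying \eqref{eq:order} to $V'$ gives
\[
\beta|V|\le\trdeg\FF(a_{V'})\le\beta\bigl(|V|-J|A|\bigr)+l\bigl(|VS\setminus V|+J|A'|\bigr).
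\]
Hence $J\le l|VS\setminus V|=o(|V|)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:char0}
Let $\operatorname{char}k=0$, and let $G$ be elementary amenable with finite subgroups of bounded order. If $a\in k^l$ and $h_a=0$, then $a$ is local.
\end{lemma}
\begin{proof}
In characteristic zero, an element is algebraic over a family if and only if its differential lies in the $k$-span of the differentials of that family.

Let $R=k*G$ be the skew group ring, in which $g\lambda=\sigma^g(\lambda)g$. The space $\Omega_{k/\QQ}$ is a left $R$-module. Let $I\subseteq R^l$ be the kernel of $\alpha\mapsto\sum_i\alpha_i\,da_i$. Writing $\alpha_i=\sum_g\alpha_{g,i}g$, we identify $I$ with the space of linear relations among the $d\sigma^g(a_i)$.

For a finitely supported function $\phi\colon G\times\{1,\ldots,l\}\to k$, put
\[
\langle\alpha,\phi\rangle=\sum_{g,i}\alpha_{g,i}\phi(g,i),\qquad
\hat\phi_i=\sum_gg^{-1}\phi(g,i)\in R.
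\]
Then $\langle\alpha,\phi\rangle$ is the coefficient of $1$ in $\sum_i\alpha_i\hat\phi_i$. So this sum is zero if and only if $\langle g\alpha,\phi\rangle=0$ for all $g\in G$.

By \ref{G:KLM}, $R$ embeds in a right Artinian ring $Q$. Choose a finite $I_0\subseteq I$ whose right annihilator in $Q^l$ is minimal. This annihilator is then the annihilator of $I$. Consequently, every finitely supported $\phi$ orthogonal to all translates of members of $I_0$ is orthogonal to $I$. Enlarge $S$ so that it contains $e^{-1}e'$ whenever $e,e'\in G$ lie in the support of one member of $I_0$.

Suppose that $\FF(a_A)$ is not algebraic over $\FF(a_{AS\setminus A})$. Then some linear form $\Lambda$ on $\Omega_{k/\QQ}$ vanishes on all $d\sigma^g(a_i)$ with $g\in AS\setminus A$, but not on all those with $g\in A$. Put $\phi(g,i)=\Lambda(d\sigma^g(a_i))$ for $g\in A$, and $\phi(g,i)=0$ otherwise.

If a translate of a member of $I_0$ has support meeting $A$, then its support lies in $AS$, where $\phi$ agrees with $\Lambda$. So $\phi$ is orthogonal to all translates of members of $I_0$, and hence to $I$. It therefore defines a nonzero linear form on the span of all $d\sigma^g(a_i)$ that vanishes for $g\notin A$. Thus $h_a(A)>0$, a contradiction.
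\end{proof}

Call $D\subseteq G$ \emph{thin} if there is an integer $C$ such that $|D\cap V|\le C|\partial V|$ for every finite $V\subseteq G$.

\begin{proposition}\label{prop:wires}
Let $G$ be one-ended with solvable word problem. If $k$ is algebraic over $\FF(a_D)$ for a decidable thin set $D\ni1$, then $k$ is not universal.
\end{proposition}
\begin{proof}
We attach a wire to each element of $D$ and let a program read the coefficients from these wires.

\emph{Wirings.} Put $L=C|S|+1$. A \emph{wiring} is an injective partial map $\nu$ from cells to cells, of the form $(g,j)\mapsto(gs,j')$ with $s\in S$, such that
\begin{itemize}
\item $\nu$ is defined on $D\times\{1\}$ and on its own image;
\item the image of $\nu$ does not meet $D\times\{1\}$.
\end{itemize}
For $g\in D$, the \emph{wire} $\gamma_g$ is the sequence of cells $\gamma_g(i)=\nu^i(g,1)$, $i\in\NN$. The cells $\gamma_g(i)$ are distinct for distinct pairs $(g,i)$.

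To see that a wiring exists, fix a finite $V_0\subseteq G$. Join a source to each element of $D\cap V_0$ by an arc of capacity one, give each arc $(g,s)$ capacity $C$, and regard $G\setminus V_0$ as the sink. The cut defined by $V\subseteq V_0$ has capacity
\[
|D\cap(V_0\setminus V)|+C|\partial V|\ge|D\cap V_0|.
\]
By the integral max-flow min-cut theorem, there are paths from all elements of $D\cap V_0$ to $G\setminus V_0$ that together use each arc at most $C$ times. Each vertex is entered at most $C|S|$ times, and we assign to these entries distinct cells with $j\ge2$. This gives a map satisfying the conditions for a wiring at all cells over $V_0$. A wiring is specified by one of finitely many choices at each cell, so compactness gives a wiring of $G$.

\emph{The program of a wiring.} Let $g^{(0)},g^{(1)},\ldots$ be a computable enumeration of $D$, possibly with repetitions. Given $\nu$, we define a program $w(\nu)$ in stages. All its $\mathrm{load}$ and $\mathrm{apply}$ instructions have step $1$. For each $g\in D$ we keep a mark $\mu(g)$, initially zero. The program begins with $\mathrm{load}(1)$, and $\gamma_1$ is the current wire.

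At the start of stage $t$, the walk is at the vertex of $\gamma_g(\mu(g))$, where $\gamma_g$ is the current wire. Put $g'=g^{(\iota_t)}$. Search for
\begin{itemize}
\item integers $q>\mu(g)$ and $q'>\max(q,\mu(g'))$, and
\item a simple path $\pi_t$ from the vertex of $\gamma_g(q)$ to that of $\gamma_{g'}(q')$, disjoint from $\pi_0,\ldots,\pi_{t-1}$.
\end{itemize}
The search succeeds, because both wires eventually stay in the unique infinite component of the complement of the earlier paths. The program then continues as follows.
\begin{enumerate}
\item Move forward along $\gamma_g$ from $\mu(g)$ to $q$, linking consecutive cells. Set $\mu(g)=q$.
\item Follow $\pi_t$ with idle actions.
\item Move backward along $\gamma_{g'}$ from $q'$ to $\mu(g')$ with idle actions. If $\mu(g')=0$, execute $\mathrm{load}(1)$.
\item Move forward along $\gamma_{g'}$ to $q'$, linking consecutive cells. Set $\mu(g')=q'$.
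\item Apply $o_t$ to the cell $\gamma_{g'}(q')$. The current wire is now $\gamma_{g'}$.
\end{enumerate}
The marks only increase. Hence each cell accounts for at most one forward step, one backward step, one load, and one apply. Each vertex lies on at most one $\pi_t$. So $w(\nu)$ is $(4L+1)$-bounded.

Let $W$ be the set of all programs $w(\nu)$. The map $\nu\mapsto w(\nu)$ is computed by an algorithm with oracle $\nu$, and the wirings form a compact set defined by a computable list of conditions, each involving finitely many cells. Thus $W$ is closed. By compactness, a word is a prefix of no member of $W$ if and only if there is a finite set of cells on which every assignment either violates one of the conditions or already forces an output incompatible with that word. This property of words is recursively enumerable, so $W$ is effectively closed.

\emph{The rules.} Apply Lemma~\ref{lem:sim} with $N=4L+1$. Suppose that a sequence over $k$ obeys the resulting rules and $U_m\ne0$. Then some $w(\nu)$ runs on $(m,y,c)$ with $c\in k^\times$. The loads and links force the input of $o_t$ to be $\sigma^{mg'}(a)$, where $g'=g^{(\iota_t)}$. By Lemma~\ref{lem:calc}, $c$ is transcendental over $\sigma^m(\FF(a_D))$. But $k=\sigma^m(k)$ is algebraic over this field, a contradiction.

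Conversely, fix a wiring $\nu$ and a memory $y$ that holds $\sigma^g(a)$ in all cells of $\gamma_g$, for each $g\in D$. If $c$ is transcendental over $k$, then $w(\nu)$ runs on $(1,y,c)$. Lemmas~\ref{lem:sim}(b) and~\ref{lem:rules} complete the proof.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $G$ be one-ended with solvable word problem, and let $k$ be algebraic over $\FF(a_G)$. If $a$ is local, or if the action has infinite kernel, then $k$ is not universal.
\end{lemma}
\begin{proof}
We claim that, possibly after enlarging $a$, one can compute from $g\in G$ and $R\in\NN$ a finite set $O\subseteq G\setminus B_R$ such that
\begin{equation}\label{eq:O}
\sigma^g(a)\text{ is algebraic over }\FF(a_O),\qquad
|O\cap V|\le|\partial V|\ \text{ for all finite }V.
\end{equation}

\emph{Suppose that $a$ is local.} Choose $S$ accordingly, and increase $R$ so that $g\in B_R$. Let $A$ be a finite superset of $B_R$ with $|\partial A|$ minimal, and put $O=AS\setminus A$. Such an $A$ is connected, since discarding a component that misses $B_R$ decreases $|\partial A|$. Also $|A|\le(|\partial B_R|/\varepsilon)^2$ by \ref{G:iso}. So a finite search finds $A$. The first part of \eqref{eq:O} holds by locality. The second follows from
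\[
|\partial A|\le|\partial(A\cup V)|\le|\partial A|-|O\cap V|+|\partial V|.
\]

\emph{Suppose that the kernel is infinite.} If one of its elements has infinite normal closure, let $P$ be that normal closure. Otherwise, let $P$ be the union of all finite normal subgroups of $G$, which then contains the kernel. In both cases $P$ is an infinite recursively enumerable subgroup. It acts on $k$ through a group of order at most two: trivially in the first case, and by \ref{G:AS} in the second. Enlarge $a$ so that $\FF(a)$ is $P$-stable. We can then take $O=\{gp\}$, where $p\in P$ and $gp\notin B_R$. This proves the claim.

Now enumerate $G$ as $g_1,g_2,\ldots$, and put $O_0=\{1\}$. Suppose that $O_0,\ldots,O_{i-1}$ lie in $B_{\rho_i}$ and that their sizes sum to $n_i$. Let $O_i$ be the set computed from $g_i$ and an integer $R_i>\rho_i+(n_i/\varepsilon)^2$. The set $D=\bigcup_iO_i$ is decidable, since $R_i$ tends to infinity computably, and $k$ is algebraic over $\FF(a_D)$.

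Let $V$ be a finite connected set meeting $D$, and let $i$ be the largest index with $O_i\cap V\ne\emptyset$. If $V$ also meets an earlier $O_j$, then $|V|\ge R_i-\rho_i$, so $|\partial V|\ge n_i$ by \ref{G:iso}. In either case $|D\cap V|\le2|\partial V|$. Both sides of this inequality are additive over components, so $D$ is thin. Proposition~\ref{prop:wires} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(a) If $G$ is non-amenable, then $D=G$ is thin by \ref{G:folner}, and Proposition~\ref{prop:wires} applies. The case of an infinite kernel is covered by Lemma~\ref{lem:thin}.

(c) If $k$ has no $G$-transcendental element, then every tuple is local by Lemma~\ref{lem:order}(a), and so $k$ is generated at infinity. Conversely, a tuple witnessing generation at infinity remains a witness when we append an element to it. By Lemma~\ref{lem:order}(b), the appended element cannot be $G$-transcendental.

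(b) Suppose that $k$ is not generated at infinity, and let $F$ be a finite system. Choose $a$ and $S$ as in Proposition~\ref{prop:boundary}, with $a$ large enough that $k$ is algebraic over $\FF(a_G)$. Then $h_a\ne0$. Take a F\o lner sequence whose members $A$ all contain a prescribed finite set. By Lemma~\ref{lem:linear}, $\trdeg(k/\FF(a_{G\setminus A}))$ is eventually at least a fixed positive multiple of $|A|$, whereas $|AS\cap(G\setminus A)S|=o(|A|)$. Proposition~\ref{prop:boundary} applies with $r=1$.

For the converse, let $a$ witness that $k$ is generated at infinity. If $G$ is left-orderable, then $a$ is local by (c) and Lemma~\ref{lem:order}(a). If $G$ is elementary amenable, $\operatorname{char}k=0$, and the kernel is finite, then the finite subgroups of $G$ have bounded order by \ref{G:AS}, so $a$ is local by Lemma~\ref{lem:char0}. Thus in all cases $a$ is local or the kernel is infinite. If $G$ is one-ended, Lemma~\ref{lem:thin} finishes the proof.

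Otherwise $G$ is virtually cyclic by \ref{G:ends}. An infinite kernel then has finite index, so $\trdeg k$ is finite. If instead $a$ is local, then $\trdeg\FF(a_{B_R})\le l|B_{R+1}\setminus B_R|$. The right side is bounded along a subsequence, because $G$ has linear growth. Again $\trdeg k$ is finite. In both cases Theorem~\ref{thm:monoids}(b) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $M=\ZZ^d$, the equivalence follows from Theorems~\ref{thm:monoids}(a) and~\ref{thm:groups}(b),(c). Let $M=\NN^d$. We write it additively, with unit vectors $e_1,\ldots,e_d$ and $\bm1=e_1+\cdots+e_d$.

\paragraph{(ii) $\implies$ (i).} By Theorem~\ref{thm:monoids}(a), we may assume that $k$ has an $M$-transcendental element. Given $F$, let $a$ contain this element and the coefficients of $F$. The direct limit of $k$ along $\sigma^{\bm1}$ is a $\ZZ^d$-field containing $k$, in which the element is $\ZZ^d$-transcendental. Apply Lemmas~\ref{lem:order}(b) and~\ref{lem:linear} in that field to the cubes $A=\{0,\ldots,R-1\}^d$. For some $\delta>0$ and all large $R$, we obtain
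\[
\trdeg\bigl(k/\FF(a_{\NN^d\setminus A})\bigr)\ge h_a(A)\ge\delta R^d.
\]
For fixed $S$, the sets $A+S$ and $(\NN^d\setminus A)+S$ have $O(R^{d-1})$ common elements. So Proposition~\ref{prop:boundary} applies.

\paragraph{(i) $\implies$ (ii).} Suppose that (ii) fails, and let $k$ be algebraic over $\FF(a_M)$. Order $M$ by total degree and then lexicographically. For each $i$, some $\sigma^{\mu_i}(a_i)$ is algebraic over the earlier transforms of $a_i$. The same is then true of $\sigma^m(a_i)$ for every $m\in\mu_i+\NN^d$. Let $R$ exceed all coordinates of all $\mu_i$. By induction along the order, $k$ is algebraic over the $\sigma^m(a)$ with $\min_jm_j<R$.

Replace $a$ by the tuple of all $\sigma^m(a)$ with $m\in\{0,\ldots,R-1\}^d$. Then $k$ is algebraic over $\FF(a_D)$, where
\[
D=\{m\in\NN^d\mid\min\nolimits_jm_j=0\}.
\]
Let $g^{(0)},g^{(1)},\ldots$ be a computable enumeration of $D$, possibly with repetitions. Take $S=\{0,e_1,\ldots,e_d\}$ and $L=1$, and define a computable program $w$ as follows. At stage $t$, it takes one or more idle steps by unit vectors to reach a point of $g^{(\iota_t)}+\NN\bm1$. There it executes $\mathrm{apply}(o_t,1)$ with step $0$. This program is $2$-bounded.

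Apply Lemma~\ref{lem:sim} to $W=\{w\}$ with $N=2$. Introduce unknowns $Z_1,\ldots,Z_d$, and add the following rules for all $i$ and all $j\neq i$:
\begin{gather*}
\sigma^{e_i}(U)=0,\qquad U\ne0\Rightarrow Z_i\ne0,\qquad Z_i\ne0\Rightarrow\sigma^{e_j}(Z_i)\ne0,\\
Z_i\ne0\Rightarrow\bm Y=a,\qquad\sigma^{\bm1}(\bm Y)=\bm Y.
\end{gather*}
If a sequence obeys the rules and $U_m\ne0$, then $m=0$, and the memory equals $\sigma^g(a)$ on $g+\NN\bm1$ for each $g\in D$. Lemmas~\ref{lem:sim}(a) and~\ref{lem:calc} then give an element transcendental over $\FF(a_D)$. This is impossible over $k$.

Conversely, the rays $g+\NN\bm1$ with $g\in D$ partition $\NN^d$, so this memory exists. Let $Z_i$ be the indicator function of $\{m\mid m_i=0\}$, and let $c$ be transcendental over $k$. Lemma~\ref{lem:sim}(b) gives a sequence over $k(c)$ that obeys all the rules and has $U_0=1$. By Lemma~\ref{lem:rules}, $k$ is not universal.

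\paragraph{The case $d=1$.} If $\trdeg k$ is finite, then (ii) clearly fails. Conversely, suppose that (ii) fails. For $M=\NN$, the set $D$ above is $\{0\}$, so $\trdeg k$ is finite. For $M=\ZZ$, Lemma~\ref{lem:order}(a) bounds $\trdeg\FF(a_A)$ uniformly over all intervals $A$, with the same conclusion. \qed

\subsection{Proofs of Corollary~\ref{cor:free} and Proposition~\ref{prop:card}}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The one-ended non-amenable case follows from Theorem~\ref{thm:groups}(a). For any tuple $a$, choose $S$ so large that $a$ is algebraic over $\FF(b_S)$. Then $\FF(a_E)$ is algebraic over $\FF(b_{ES})$ for every $E\subseteq G$.

Taking $E=G\setminus S$, we have $1\notin ES$, so $b$ is transcendental over $\FF(a_E)$. Thus $k$ is not generated at infinity, and Theorem~\ref{thm:groups}(b) settles the amenable case.

Suppose that $G$ has more than one end. Given $F$, choose $a$ and $S$ as above and as in Proposition~\ref{prop:boundary}. For large $A$, let $E_1,\ldots,E_r$ be the components of $G\setminus A$ in the Cayley graph of $S^2$. At least two of them are infinite, and the sets $E_jS$ are disjoint. Each $E_jS$ therefore has infinite complement, so $\trdeg(k/\FF(a_{E_j}))$ is infinite. Proposition~\ref{prop:boundary} applies.
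\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:card}]
(a) Sufficiency is \cite[Theorem~4.1]{PSW}. If $|k|\le|M|$, choose distinct elements $m_\lambda\in M$ for $\lambda\in k$. Let $F$ consist of the polynomials
\[
U\cdot\bigl((X-\lambda)\sigma^{m_\lambda}(Y)-1\bigr)\quad(\lambda\in k),\qquad
\sigma^m(U)\quad(m\in M,\ \sigma^m(k)\ne k).
\]
In a solution over $k$ with $U_m\ne0$, the map $\sigma^m$ would be surjective, and $X_m$ would differ from $\sigma^m(\lambda)$ for every $\lambda$. So $U\in\mathcal I(\mathcal V(F))$.

Over $k(c)$, let $U$ be the indicator function of $\{1\}$, let $X$ be constantly $c$, and let $Y_{m_\lambda}=(c-\lambda)^{-1}$. This is a solution, because $\ell m=1$ implies that $\sigma^m$ is bijective. Hence $U\notin\sqrt{[F]}$.

(b) Let $F$ be finite and $f\notin\sqrt{[F]}$. The coefficients of $F$ and $f$ lie in a finitely generated field $k_0$. The entries of a solution $x$ with $f(x)_1\neq0$ generate an extension of $k_0$ of transcendence degree at most $|M|\le\trdeg(k/k_0)$. Embedding this extension into $k$ over $k_0$ proves sufficiency.

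For the countable cardinal, necessity follows from Theorem~\ref{thm:monoids}(b). Let $I$ be an uncountable set, and let $M_2$ be the free monoid on $\alpha,\beta$. Make
\[
Z=\{[i,j]\mid i,j\in I,\ i\ne j\}\sqcup(I\times M_2)
\]
a right $M_2$-set by $[i,j]\alpha=(i,1)$, $[i,j]\beta=(j,1)$, and $(i,w)w'=(i,ww')$. Then $M=M_2\sqcup Z$ is a monoid of cardinality $|I|$ if we put $mz=z$ for all $m\in M$ and $z\in Z$.

We have $m\alpha\ne m\beta$ for every $m\in M$. So the equation $(\sigma^\alpha(X)-\sigma^\beta(X))Y=1$ has a solution over every sufficiently large field. In any solution, the values $X_{(i,1)}$ for $i\in I$ are distinct. A universal field must therefore have $|k|\ge|I|$, and hence $\trdeg k\ge|I|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} S.~Barbieri, M.~Sablik, and V.~Salo. Self-simulable groups. arXiv:2104.05141.

\bibitem{CSC} T.~Ceccherini-Silberstein and M.~Coornaert. \emph{Cellular Automata and Groups}. Springer, 2010.

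\bibitem{CS} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem{KLM} P.~H. Kropholler, P.~A. Linnell, and J.~A. Moody. Applications of a new $K$-theoretic theorem to soluble group rings. \emph{Proc. Amer. Math. Soc.}, 104:675--684, 1988.

\bibitem{Lang} S.~Lang. Hilbert's Nullstellensatz in infinite-dimensional space. \emph{Proc. Amer. Math. Soc.}, 3:407--410, 1952.

\bibitem{Levin} A.~Levin. \emph{Difference Algebra}. Springer, 2008.

\bibitem{Mat} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{OPS} A.~Ovchinnikov, G.~Pogudin, and T.~Scanlon. Effective difference elimination and Nullstellensatz. \emph{J. Eur. Math. Soc.}, 22(8):2419--2452, 2020.

\bibitem{PSW} G.~Pogudin, T.~Scanlon, and M.~Wibmer. Solving difference equations in sequences: Universality and undecidability. \emph{Forum Math. Sigma}, 8, 2020. arXiv:1909.03239.

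\bibitem{Stallings} J.~Stallings. \emph{Group Theory and Three-Dimensional Manifolds}. Yale University Press, 1971.

\bibitem{WD} A.~J. Wilkie and L.~van den Dries. An effective bound for groups of linear growth. \emph{Arch. Math.}, 42:391--396, 1984.

\bibitem{Yang} J.~Yang. Closed image characterizations of locally finite groups via cellular automata. arXiv:2606.22740.

\end{thebibliography}

\end{document}
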